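\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\bits}{\{0,1\}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TTRT}{\mathsf{TTRT}}
\newcommand{\DTTR}{\mathsf{DTTR}}
\newcommand{\Pt}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\Ppoly}{\mathrm{P/poly}}
\newcommand{\OP}{\mathrm{O_2P}}
\newcommand{\SP}{\mathrm{S_2P}}
\newcommand{\PHlog}{\mathrm{PH}_{\log}}
\newcommand{\List}{\mathrm{List}}

\title{Reductions to the set of random strings:\\
exact characterizations in the resource-bounded case}
\author{Claude}
\date{Autonomous unpublished manuscript}

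\begin{document}
\maketitle

\begin{abstract}
Allender, Buhrman, Friedman and Loff studied the class $\TTRT$ of languages that reduce nonadaptively, in polynomial time, to the time-$t$-bounded Kolmogorov-random strings, for every large enough $t$ and every time-efficient universal machine. They placed it between $\BPP$ and $\PSPACE/\alpha(n)\cap\Ppoly$, for an arbitrarily slowly growing computable amount of advice $\alpha$.

We show that $\TTRT$ is exactly $\OP$, the oblivious symmetric alternation class. If the reduction is required to exist only for time bounds that grow quickly from each length to the next, we obtain instead exactly the languages in $\Ppoly$ that are decidable in polynomial time with $O(\log n)$ alternations. Both characterizations also hold for adaptive reductions and for plain Kolmogorov complexity.
\end{abstract}

\section{Introduction}

The set $R_K$ of Kolmogorov-random strings is a useful oracle. Every problem in $\PSPACE$ reduces to it adaptively in polynomial time \cite{power}, and every problem in $\BPP$ reduces to it nonadaptively \cite{bfkl}. Neither result depends on the universal machine in the definition of $K$. This led to the study of $\DTTR$, the class of languages that have a polynomial-time truth-table reduction to $R_{K_U}$ for every universal prefix machine $U$. This class lies in $\PSPACE$ \cite{afg,cdelm}, and it was conjectured to equal $\BPP$ \cite{cie,adfht}.

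Allender, Buhrman, Friedman and Loff \cite{abfl} introduced a time-bounded analogue, $\TTRT$. Here the oracle is $R_{K^t_U}$, and a reduction must exist for every large enough time bound $t$ and every time-efficient universal machine $U$. Their main theorem is
\begin{equation}\label{eq:old}
\BPP\subseteq\TTRT\subseteq\PSPACE/\alpha(n)\cap\Ppoly
\end{equation}
for every computable, nondecreasing and unbounded $\alpha$. They removed the advice for a subclass $\TTRT'$, whose definition admits much slower universal machines. Hirahara and Kawamura \cite{hk} placed a plain-complexity analogue between $\BPP$ and $\PSPACE\cap\Ppoly$. These upper bounds were taken as evidence for the $\BPP$ conjecture.

Later evidence pointed the other way. Hirahara \cite{h-itcs} reduced the exponential-time hierarchy to $R_K$ nonadaptively in exponential time, so the conjecture about $\DTTR$ fails unless that hierarchy collapses. He also characterized $\mathrm{S}_2^{\exp}$ by exponential-time reductions to arbitrary dense sets of random strings. Quasi-polynomial-time nonadaptive reductions were given for $\SP$ in \cite{h-stoc} and for oblivious $\NP$ in \cite{mil}. All of these nonadaptive reductions take superpolynomial time, and as far as we know, neither side of (\ref{eq:old}) has been improved.

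\medskip
\textbf{Research question:} \emph{Is $\TTRT$ equal to a standard complexity class, and if so, to which?}
\medskip

The answer is the class $\OP$ of Chakaravarthy and Roy \cite{cr}. This is the version of $\SP$ in which the two competing provers are told only the length of the input.

\begin{thm}\label{main}
$\TTRT=\TTRT'=\OP$.
\end{thm}

Thus the advice in (\ref{eq:old}) is unnecessary, and $\PSPACE$ can be replaced by $\SP$, which is contained in $\mathrm{ZPP}^{\NP}$ \cite{cai}. On the other side, $\TTRT$ is strictly larger than $\BPP$ unless $\mathrm{E}^{\NP}\subseteq\mathrm{BPE}$.

The informal description of $\TTRT$ in \cite{abfl} speaks of sufficiently \emph{fast-growing} time bounds, while the formal definition quantifies over all sufficiently \emph{large} ones. Our proof of Theorem \ref{main} uses large time bounds that barely grow over long intervals, so one should ask what happens under the other reading. We settle this too. Let $\TTRT[g]$ be defined like $\TTRT$, using only time bounds with $t(n+1)\ge g(t(n))$. Let $\PHlog$ be the class of languages decidable in alternating polynomial time with $O(\log n)$ alternations.

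\begin{thm}\label{growth}
Let $g:\N\to\N$ be computable.
\begin{enumerate}
\item If $g(T)\le T^{1+o(1)}$, with a computable rate of convergence, then $\TTRT[g]=\OP$.
\item If $g(T)\ge T^{1+\delta}$ for some $\delta>0$ and all large $T$, then $\TTRT[g]=\PHlog\cap\Ppoly$.
\end{enumerate}
Both statements remain true with Turing reductions in place of truth-table reductions, with plain complexity in place of prefix complexity, or with both changes.
\end{thm}

The threshold has a simple explanation. We will send messages to the reduction by making certain strings nonrandom. A time-efficient universal machine may slow the sender down by a polynomial. So we can rely on a message at length $\ell'$ responding to the oracle at length $\ell$ only when $t(\ell')$ exceeds a fixed power of $t(\ell)$. Each such response buys one alternation, and there are $O(\log n)$ useful lengths.

The paper is organized as follows.
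\begin{itemize}
\item Section \ref{sec:lower} constructs the reductions. The idea of extracting a list of candidate certificates from the random strings and letting them compete is Hirahara's, as is the use of random strings to climb an alternation hierarchy \cite{h-itcs,h-stoc}. Here a list-recoverable code gives polynomial time, and an exchange of refutations handles logarithmically many alternations.
\item Section \ref{sec:upper} proves the matching upper bounds. Building a universal machine by playing games is the method of \cite{afg}, and playing one length at a time comes from \cite{abfl}. Symmetric alternation was used to bound reductions to arbitrary dense oracles in \cite{hw,h-itcs}. Our games differ from those of \cite{afg,abfl} in that the input is chosen after the play, which gives obliviousness. We also construct the time bound together with the machine, which removes the advice and controls the number of rounds.
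\item Section \ref{sec:plain} treats plain complexity.
\end{itemize}

\section{Preliminaries}

For background on Kolmogorov complexity see \cite{lv}. Logarithms are to base $2$. A \emph{prefix machine} is a multitape Turing machine whose domain is prefix-free. A \emph{time bound} is a nondecreasing function $t$ with $t(n)\ge n$ that is computable from $1^n$ in $O(t(n))$ steps.

For a number $\tau$, let $K^\tau_M(z)$ be the least length of a program on which $M$ outputs $z$ in fewer than $\tau$ steps, or $\infty$ if there is none. For a time bound $t$, put $K^t_M(z)=K_M^{t(|z|)}(z)$ and
\[
R_{K^t_U}=\{z:K^t_U(z)\ge|z|\},\qquad N^t_U=\{z:K^t_U(z)<|z|\}.
\]

\begin{defi}\label{def:eff}
A prefix machine $U$ is a \emph{time-efficient universal machine, with exponent $c$}, if for every prefix machine $M$ there is a constant $c_M$ such that $K_U^{\tau^c}(z)\le K_M^\tau(z)+c_M$ for all $z$ and all $\tau\ge2$.
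\end{defi}

In \cite{abfl} this condition is stated for time bounds instead of numbers. The two forms agree, up to the value of $c$, as one sees by using the time bound $n\mapsto\max(n,\tau)$.

A time bound $t$ is \emph{$g$-growing} if $t(n+1)\ge g(t(n))$ for all $n$. We call a computable function $g$ \emph{slow} if there is a computable sequence $T_1,T_2,\ldots$ such that $g(T)\le T^{1+1/k}$ whenever $T\ge T_k$. We call it \emph{fast} if $g(T)\ge T^{1+\delta}$ for some $\delta>0$ and all large $T$. These are the two hypotheses of Theorem \ref{growth}.

\begin{defi}
A language $L$ is in $\TTRT[g]$ if there is a time bound $t_0$ such that $L\le^p_{tt}R_{K^t_U}$ for every time-efficient universal machine $U$ and every $g$-growing time bound $t\ge t_0$. The class $\TTRT$ is the case $g(T)=T$.
\end{defi}

Following \cite{abfl}, a universal prefix machine $U$ is \emph{$f$-efficient} if for every prefix machine $M$ there is a $c_M$ such that $K^t_U\le K^{t'}_M+c_M$ for all time bounds with $t>f\circ t'$. A language $L$ is in $\TTRT'$ if for each computable $f$ there is a $t_0$ such that $L\le^p_{tt}R_{K^t_U}$ for all $f$-efficient $U$ and all time bounds $t\ge t_0$.

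There is a $g$-growing time bound above any given $t_0$. Indeed, consider a machine that in its $n$th phase computes $t_0(n)$ and (for $n>0$) $g(t(n-1))$, waits until its step count exceeds both, and takes that count as $t(n)$. Since $R_{K^t_U}$ is decidable, all the classes above contain only decidable languages. The same is true if Turing reductions are used.

\begin{defi}[\cite{cr}]\label{def:o2p}
A language $L$ is in $\OP$ if there are a polynomial-time predicate $V$ and a polynomial $p$ such that for every $n$ there are $u_n,v_n\in\bits^{p(n)}$ satisfying, for all $x\in\bits^n$,
\[
x\in L\ \Rightarrow\ \forall v\ V(x,u_n,v)=1,\qquad
x\notin L\ \Rightarrow\ \forall u\ V(x,u,v_n)=0.
\]
Here $u$ and $v$ range over $\bits^{p(n)}$.
\end{defi}

The \emph{weight} of a set $S$ of strings is $w(S)=\sum_{z\in S}2^{-|z|}$. Its \emph{density at length $\ell$} is $w(S\cap\bits^\ell)$. Kraft's inequality gives $w(N^t_U)\le1/2$. Our reductions need only the following weak consequence.

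\begin{prop}\label{density}
For every prefix machine $U$, every time bound $t$ and all large $\ell$, the density of $N^t_U$ at length $\ell$ is at most $1-2/\ell$.
\end{prop}

We use two standard algorithms.

\begin{prop}[Kraft--Chaitin; see \cite{lv}]\label{kc}
Given numbers $\ell_1,\ell_2,\ldots$ one at a time, with $\sum_i2^{-\ell_i}\le1$, one can assign on-line a codeword of length $\ell_i$ to each $i$, so that no codeword is a prefix of another. The $i$th assignment takes time polynomial in $\ell_1+\cdots+\ell_i$.
\end{prop}

\begin{prop}[Sudan; Guruswami and Sudan \cite{sudan,gs}]\label{gs}
Given at most $P$ points of $\F_q^2$ and positive integers $b,G$ with $G>\sqrt{bP}$, one can list all polynomials of degree at most $b$ whose graphs contain at least $G$ of the points, deterministically in time polynomial in $P$ and $q$.
\end{prop}

\section{How to read messages from $R_{K^t}$}\label{sec:lower}

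We encode a message as a small set of strings of one length. If the message can be computed in the available time, then all these strings are nonrandom. A reduction that queries every string of that length can then find the message, along with a few impostors.

\subsection{A code for the nonrandom strings}

For large $\ell$, put
\[
b_\ell=\lfloor2^{\ell/4}\rfloor,\qquad h_\ell=2\ell^4,\qquad
q=2^{\lfloor\ell/3\rfloor},\qquad j=\lceil3\log\ell\rceil .
\]
Read a string of length $\ell$ as a tuple $(\alpha,\beta,\gamma,\pi)$, where $\alpha,\beta,\gamma\in\F_q$ and $\pi$ consists of at most two leftover bits. Let $Z\subseteq\F_q$ be the set of elements whose first $j$ bits are zero. A \emph{message} is a string $y\in\bits^{b_\ell}$. Let $f_y\in\F_q[X]$ be the polynomial of degree less than $b_\ell$ whose coefficients are the bits of $y$. Define
\[
W_\ell(y)=\{(\alpha,\beta,\gamma,\pi):\beta f_y(\alpha)+\gamma\in Z\},\qquad
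\List_\ell(S)=\{y:W_\ell(y)\subseteq S\}.
\]
Each $W_\ell(y)$ has exactly $2^{\ell-j}$ elements.

\begin{prop}\label{decode}
Let $\ell$ be large, and let $S$ have density at most $1-2/\ell$ at length $\ell$. Then $\List_\ell(S)$ has at most $h_\ell$ elements, and it can be computed from $S\cap\bits^\ell$ in time $2^{O(\ell)}$.
\end{prop}

\begin{proof}
Write $b=b_\ell$ and $h=h_\ell$. The \emph{slice} $\alpha$ is the set of strings with first coordinate $\alpha$. Call a slice \emph{useful} if at least a $1/\ell$ fraction of it lies outside $S$. By averaging, the number $G$ of useful slices is at least $q/\ell$. For large $\ell$ this gives
\begin{equation}\label{eq:G}
G>(h+1)^2b.
\end{equation}

Let $A_\alpha$ be the set of $u\in\F_q$ such that $S$ contains every string of slice $\alpha$ with $\beta u+\gamma\in Z$. For a uniformly random string of the slice, the events ``$\beta u+\gamma\in Z$'', $u\in\F_q$, are pairwise independent and have probability $2^{-j}$. For a string outside $S$, none of the events with $u\in A_\alpha$ occurs. If $\alpha$ is useful and $A_\alpha\ne\varnothing$, Chebyshev's inequality therefore gives $1/\ell\le2^j/|A_\alpha|$. Hence $|A_\alpha|\le h$ for every useful $\alpha$.

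If $y\in\List_\ell(S)$, then $f_y(\alpha)\in A_\alpha$ for all $\alpha$. Suppose that the list had $h+1$ elements. At each useful $\alpha$, two of their polynomials would agree. Each pair agrees at fewer than $b$ points, contradicting (\ref{eq:G}).

To compute the list, form the at most $Gh$ points $(\alpha,u)$ with $\alpha$ useful and $u\in A_\alpha$. For each $y$ in the list, the graph of $f_y$ contains $G$ of these points, and $G>\sqrt{bGh}$ by (\ref{eq:G}). Apply Proposition \ref{gs}, and test each candidate directly.
\end{proof}

\begin{prop}\label{post}
Let $\Lambda\subseteq\N$. Suppose that an algorithm, given $\ell\in\Lambda$, outputs a message $y_\ell$ within $s(\ell)$ steps, where $s(\ell)\ge2^\ell$. Let $U$ be a time-efficient universal machine with exponent $c$. Then $y_\ell\in\List_\ell(N^t_U)$ for all large $\ell\in\Lambda$ such that $t(\ell)\ge s(\ell)^{3c}$.
\end{prop}

\begin{proof}
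Let $M$ read a self-delimiting code for $\ell$, of length $2\log\ell+O(1)$, followed by an index of exactly $\ell-j$ bits. It computes $y_\ell$ and outputs the element of $W_\ell(y_\ell)$ with that index. This is a prefix machine. For large $\ell\in\Lambda$ it takes $O(s(\ell)+2^{2\ell})<s(\ell)^3$ steps. Thus every $z\in W_\ell(y_\ell)$ satisfies
\[
K^t_U(z)\le\ell-j+2\log\ell+O(1)\le\ell-\log\ell+O(1)<\ell .\qedhere
\]
\end{proof}

For the rest of this section let $t_0(\ell)=2^{2^{2\ell}}$. It suffices to give reductions that are correct on all long inputs, since the other inputs can be handled by a table.

\subsection{One message: oblivious certificates}

\begin{thm}\label{lower1}
$\OP\subseteq\TTRT\cap\TTRT'$.
\end{thm}

\begin{proof}
Let $L,V,p$ be as in Definition \ref{def:o2p}, with $p$ nondecreasing. Let $(u_n,v_n)$ be the lexicographically first valid pair for length $n$. Choose $r$ so that $2np(n)\le n^{r/8}$ for all $n\ge2$. For large $\ell$, the concatenation of the pairs $(u_n,v_n)$ for $1\le n\le2^{\ell/r}$ has length at most $2^{\ell/8}$. Pad it with zeros to get a message $y_\ell$. Exhaustive search finds $y_\ell$ within $s(\ell)=2^{2^\ell}$ steps.

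Let $U$ have exponent $c$, and let $t\ge t_0$. For large $\ell$ we have $t(\ell)\ge s(\ell)^{3c}$, so $y_\ell\in\List_\ell(N^t_U)$ by Proposition \ref{post}.

On an input $x$ of length $n$, the reduction queries all strings of length $\ell=\lceil r\log n\rceil$. By Propositions \ref{density} and \ref{decode}, it can compute $\List_\ell(N^t_U)$ in polynomial time. From the $i$th message on the list it extracts the pair $(u^i,v^i)$ that occupies the place reserved for length $n$. It accepts if and only if
\[
\exists i\ \forall i'\quad V(x,u^i,v^{i'})=1 .
\]
If $x\in L$, the index of $y_\ell$ is a suitable $i$. If $x\notin L$, the index of $y_\ell$ is an $i'$ that defeats every $i$. Hence $L\in\TTRT$.

For $f$-efficient machines, replace $t_0$ by a time bound greater than $f\circ s^3$. The proof of Proposition \ref{post} again puts $y_\ell$ on the list, and the same reduction works.
\end{proof}

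\subsection{Many messages: fast-growing time bounds}

When $t$ grows quickly, a message can expose the impostors on an earlier list. The impostors on the new list are exposed in turn by a later message. One false assertion is enough to discredit an impostor, so the number of assertions in a message need not multiply from round to round.

\begin{thm}\label{lower2}
If $g$ is fast, then $\PHlog\cap\Ppoly\subseteq\TTRT[g]$.
\end{thm}

\begin{proof}
Let $L\in\PHlog\cap\Ppoly$. Fix a polynomial-time algorithm that, given $1^m$ and suitable advice of polynomial length, decides $L$ on all inputs of length at most $m$. Call an advice string \emph{correct for $m$} if it has this effect. Correctness is a $\PHlog$ predicate of $1^m$ and the advice: choose an input universally, compute the claimed answer, and run the alternating machine for $L$ or for its complement.

We use only values $m$ of the form $2^{2^\nu}$. After padding, there are a polynomial $p$, a positive even constant $d_0$ and a polynomial-time predicate $\varphi$ such that, with $d=d_0\log m$,
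\[
u_0\text{ is correct for }m\iff
\forall u_1\exists u_2\cdots\forall u_{d-1}\exists u_d\ \ \varphi(1^m,u_0,\ldots,u_d),
\]
where all $u_i$ have length $p(m)$. A \emph{position of depth $i$} is a tuple $(u_0,\ldots,u_i)$, and its \emph{children} are its extensions of depth $i+1$. A position of depth $d$ is \emph{good} if it satisfies $\varphi$. A position of smaller depth is \emph{good} if it has no good child. Since $d$ is even, the good positions of depth $0$ are exactly the correct advice strings.

Fix a time-efficient universal machine $U$ with exponent $c$, and a $g$-growing time bound $t\ge t_0$. Since $g$ is fast, there is a constant $\Delta\ge1$ such that
\begin{equation}\label{eq:gap}
t(\ell)\ge t(\ell-\Delta)^{6c}\qquad\text{for all large }\ell .
\end{equation}
Choose an integer $r>\Delta d_0$ such that $1+(d+1)p(m)\le m^{r/8}$ for all $m\ge2$. Reserve for $m$ the lengths
\[
\ell(m,i)=r\log m+\Delta i,\qquad 0\le i\le d .
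\]
These lie in $[r\log m,\,2r\log m)$, so different pairs $(m,i)$ receive different lengths.

We interpret a message at length $\ell=\ell(m,i)$ as a set of positions of depth $i$. To do so, cut it into records of $1+(i+1)p(m)$ bits, ignoring any remainder. The first bit of a record says whether the position in the rest of the record belongs to the set. A record has at most $2^{\ell/8}$ bits, so for large $m$ every set of at most $h_\ell$ positions can be represented. Call a message \emph{sound} if all its positions are good.

Write $\mathcal L_{m,i}=\List_{\ell(m,i)}(N^t_U)$. For large $m$ define sound messages $y_{m,i}$ as follows, always making the lexicographically first choice.
\begin{itemize}
\item $y_{m,0}$ consists of one correct advice string.
\item For $i\ge1$, go through the unsound messages in $\mathcal L_{m,i-1}$. From each, take one position that is not good, and put one of its good children into $y_{m,i}$.
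\end{itemize}
By Proposition \ref{decode}, the second rule selects at most $h_{\ell(m,i-1)}\le h_{\ell(m,i)}$ positions, so they fit in a message. The definition is not circular, because $N^t_U$ is a decidable set that was fixed beforehand.

We next bound the time needed to compute $y_{m,i}$ from $\ell=\ell(m,i)$. To find the strings of $N^t_U$ of length $\ell-\Delta$, we run $U$ on fewer than $2^\ell$ programs, for $t(\ell-\Delta)$ steps each. Decoding takes time $2^{O(\ell)}$. Evaluating the entire tree of positions takes time $2^{O(2^{\ell/8})}$. As $t\ge t_0$, the total is at most $s(\ell)=t(\ell-\Delta)^2$ for large $\ell$. By (\ref{eq:gap}) and Proposition \ref{post},
\[
y_{m,i}\in\mathcal L_{m,i}\qquad\text{for all large $m$ and all }0\le i\le d .
\]

It follows that, for $i<d$, a message $y\in\mathcal L_{m,i}$ is unsound if and only if some sound message in $\mathcal L_{m,i+1}$ contains a child of a position of $y$. Indeed, such a child is good, so its parent is not. Conversely, if $y$ is unsound, then $y_{m,i+1}$ contains such a child.

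On an input of length $n\ge2$, the reduction takes the least $m=2^{2^\nu}$ with $m\ge n$. Then $m\le n^2$. It queries all strings of the lengths $\ell(m,0),\ldots,\ell(m,d)$, which are less than $4r\log n$, and computes the lists. It uses $\varphi$ to find the sound messages in $\mathcal L_{m,d}$. It then uses the preceding paragraph to find the sound messages in $\mathcal L_{m,d-1},\ldots,\mathcal L_{m,0}$, in that order. The last list has a nonempty sound message, namely $y_{m,0}$. Any position in any sound message of that list is correct advice, and the reduction uses it to decide the input.
\end{proof}

\section{Upper bounds without advice}\label{sec:upper}

This section is devoted to the following theorem.

\begin{thm}\label{upper}
There is a constant $c^*$ with the following property. Let $L$ be a decidable language, $g$ a computable function and $t_0$ a time bound. Suppose that either
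\begin{enumerate}
\item[(a)] $g$ is slow and $L\notin\OP$, or
\item[(b)] $L\notin\PHlog\cap\Ppoly$.
\end{enumerate}
Then there are a time-efficient universal machine $U$ with exponent $c^*$, and a $g$-growing time bound $t\ge t_0$, such that $L\not\le^p_TR_{K^t_U}$.
\end{thm}

The nonrandom strings will form a union $X\cup Y$. The set $X$ is forced on us by universality, and we choose $Y$ to defeat the reductions. As in \cite{afg,abfl}, we regard these sets as the moves of two players, $K$ and $F$.

\subsection{Description of the games}

Let $M_1,M_2,\ldots$ be an effective list of clocked oracle machines that covers all polynomial-time Turing reductions, where $M_e$ runs in time $n^e+e$ with every oracle. A game has as parameters an index $e$, a rational budget $\epsilon>0$, a length $a$, a set $E$ of strings shorter than $a$, and an input length $n$. Put
\[
\lambda=\lceil\log((n^e+e)/\epsilon)\rceil,
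\]
and assume that $n$ is large enough that $\lambda\ge a$. For a set $S$ of strings with lengths in $[a,\lambda]$, define the oracle
\[
A(S)=\{z:|z|\le\lambda\text{ and }z\notin E\cup S\}.
\]
This oracle answers ``no'' to all queries longer than $\lambda$.

The interval $[a,\lambda]$ is divided into \emph{blocks}. In the \emph{one-round game} it is a single block. In the \emph{many-round game} each length is a block. There is one round for each block, in increasing order. In a round, $K$ chooses a set of strings with lengths in the block, and then $F$ does the same. The two sets may overlap. A move is \emph{legal} if the total weight of the strings chosen by that player remains at most $\epsilon$, and only legal moves are allowed. In particular, a player can always choose the empty set.

Let $S$ be the union of all the moves of both players. Then $K$ wins if
\[
M_e^{A(S)}(x)=L(x)\qquad\text{for \emph{every} }x\in\bits^n,
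\]
and otherwise $F$ wins. The game is finite, so one of the players has a winning strategy. Since $L$ is decidable, we can compute from the parameters who that player is, and a table of a winning strategy.

\begin{prop}\label{games}
Fix $e,\epsilon,a,E$.
\begin{enumerate}
\item If $K$ has a winning strategy in the one-round game for all large $n$, then $L\in\OP$.
\item If $K$ has a winning strategy in the many-round game for all large $n$, then $L\in\PHlog\cap\Ppoly$.
\end{enumerate}
\end{prop}

\begin{proof}
The fixed parameters, and the answers on short inputs, can be built into our algorithms. Since $\lambda=O(\log n)$, a move can be written as a characteristic vector of polynomial length. We can check legality and compute $M_e^{A(S)}(x)$ in polynomial time.

(1) Certificates are sets $S_1,S_0$ of strings with lengths in $[a,\lambda]$. Define $V(x,S_1,S_0)$ to be $0$ if $S_1$ is illegal, to be $1$ if $S_1$ is legal and $S_0$ is illegal, and to be $M_e^{A(S_1\cup S_0)}(x)$ otherwise. Let $S^*$ be a winning move of $K$ for length $n$. If $x\in L$, then $V(x,S^*,S_0)=1$ for all $S_0$. Union is symmetric, so if $x\notin L$, then $V(x,S_1,S^*)=0$ for all $S_1$. Thus $u_n=v_n=S^*$ satisfies Definition \ref{def:o2p}.

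(2) Let $S^*$ be the set that $K$'s strategy produces when $F$ always chooses the empty set. Then $M_e^{A(S^*)}$ is correct on all inputs of length $n$, so $L\in\Ppoly$.

Given $x$, consider the game with the same legal moves in which the first player wins if $M_e^{A(S)}(x)=1$. If $x\in L$, the first player wins by following $K$'s strategy. If $x\notin L$, the \emph{second} player wins by following $K$'s strategy. In each round he ignores the move just made, and treats the first player's moves in earlier rounds as the moves of $F$. The budgets are equal, so the final union $S$ is that of a legal play won by $K$, and $M_e^{A(S)}(x)=0$.

Hence $x\in L$ if and only if the first player has a winning strategy. There are $O(\log n)$ rounds, so $L\in\PHlog$.
\end{proof}

\subsection{Description of the construction}

We use one-round games in case (a) and many-round games in case (b). By Proposition \ref{games}, for every choice of $e,\epsilon,a,E$ there are infinitely many $n$ for which $F$ has a winning strategy.

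Fix once and for all a time-efficient universal machine $U_0$, with exponent $c_0$. Call the numbers $2^{6^i}$, $i\ge0$, \emph{checkpoints}. We describe a single nonterminating computation, which counts its own steps. It defines $t$, $X$ and $Y$ on consecutive blocks of lengths, starting at length $0$.

\medskip\noindent\textbf{Opening a block.}
To open the block $I=\{a',\ldots,a'+k-1\}$, do the following.
\begin{enumerate}
\item Compute $2^{a'+k}$ and $t_0(a'+k)$. If $a'>0$, also compute $t(a'-1)$ and $g(t(a'-1))$. If $k>1$, which happens only in case (a), also compute the number $T_{10k}$ from the definition of a slow function. Wait until the step count exceeds all these numbers, and let $B$ be the step count.
\item Let $\sigma$ be the least checkpoint with $\sigma\ge2^B$. Put $D=\lfloor(\log\sigma)/k\rfloor$, and define
\[
t(a'+i)=\sigma^4\,2^{iD}\qquad(0\le i<k).
\]
Thus $\sigma^4\le t(\ell)\le\sigma^5$ for all $\ell\in I$.
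\item Put into $X$ all strings $z$ with $|z|\in I$ and $K^\sigma_{U_0}(z)\le|z|-3$.
\end{enumerate}
Immediately after opening $I$, we will put some strings with lengths in $I$ into $Y$. Each such string $z$ is at once assigned a codeword of length $|z|-2$, using Proposition \ref{kc}. The block is then \emph{finished}.

\medskip\noindent\textbf{Stages.}
Each stage works against one machine $M_e$, beginning with $e=1$. Let $a$ be the least length that is not yet in an opened block. Let $E$ be the part of $X\cup Y$ defined so far, and let $\epsilon=2^{-e-4}$.
\begin{enumerate}
\item[(i)] Search for an $n$ such that $F$ has a winning strategy in the game with parameters $e,\epsilon,a,E,n$. Write down a table of such a strategy.
\item[(ii)] Open the blocks of this game in order. After opening a block, regard the strings just added to $X$ as $K$'s move. If this move is legal, look up $F$'s reply and put it into $Y$. If it is illegal, put nothing into $Y$, \emph{abort} the stage, and start a new stage with the same $e$.
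\item[(iii)] If the play is completed, then $F$ has won. Let $S$ be the union of the moves, and find $x\in\bits^n$ with $M_e^{A(S)}(x)\ne L(x)$. Let $Q$ be the set of queries longer than $\lambda$ that are made in this computation.
\item[(iv)] For each $\ell$ with $\lambda<\ell\le n^e+e$ in turn, open the block $\{\ell\}$ and put $Q\cap\bits^\ell$ into $Y$. The stage is now \emph{completed}. Start a new stage with $e+1$.
\end{enumerate}
The search in (i) always ends, and every stage opens at least one block. The next claim shows that the assignment of codewords never fails, so every length is eventually treated.

\begin{clm}\label{weight}
At all times $w(X)\le1/8$ and $w(Y)\le1/4$. In particular, $\sum_{z\in Y}2^{-(|z|-2)}\le1$.
\end{clm}

\begin{proof}
Each $z\in X$ has a $U_0$-program of length at most $|z|-3$, so $w(X)\le1/8$ by Kraft's inequality.

An aborted stage adds weight at most $\epsilon$ to $Y$, and weight more than $\epsilon$ to $X$. So the aborted stages together contribute at most $1/8$ to $w(Y)$.

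For each $e$ there is at most one other stage, either completed or still in progress. It adds weight at most $\epsilon$ in (ii), and at most $w(Q)\le(n^e+e)2^{-\lambda}\le\epsilon$ in (iv). These stages contribute at most $\sum_{e\ge1}2\cdot2^{-e-4}=1/8$.
\end{proof}

\begin{clm}\label{diag}
Let $R$ be the complement of $X\cup Y$. Then $L\not\le^p_TR$.
\end{clm}

\begin{proof}
Every aborted stage for $e$ adds more than $2^{-e-4}$ to $w(X)$, so there are only finitely many such stages. Thus for every $e$ some stage is completed. In that stage, $A(S)$ agrees with $R$ on all strings of length at most $\lambda$. The longer queries of the computation $M_e^{A(S)}(x)$ are put into $Y$, so both oracles answer ``no'' to them. The computation is therefore the same with oracle $R$, and $M_e^R(x)\ne L(x)$.
\end{proof}

\begin{clm}\label{time}
All but finitely many blocks are finished within $\sigma^2$ steps of the start of the construction, where $\sigma$ is the checkpoint of the block. Moreover, $t$ is a $g$-growing time bound with $t\ge t_0$.
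\end{clm}

\begin{proof}
All the searches that precede a block are included in its count $B$. In particular, the strategy table, or the set $Q$, has already been written down and has size at most $B$. There are at most $B$ strings of length less than $a'+k$. To compute $X$ on the block, we therefore run $U_0$ on at most $B$ programs, for $\sigma$ steps each. The remaining work is to write down $\sigma$ and the values of $t$, check legality, look up the reply, and assign codewords. This takes time polynomial in $B$ and $\log\sigma$. Since $B\le\log\sigma$, the total is $\sigma(\log\sigma)^{O(1)}$, which proves the first assertion.

It follows that we can compute $t(\ell)$ in $O(t(\ell))$ steps by running the construction. By the choice of $B$, the function $t$ is nondecreasing and at least $t_0$, and $t(a')\ge g(t(a'-1))$ at the start of each block after the first. Inside a block with $k>1$ we have $\log\sigma\ge k$, and so
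\[
2^D\ge\sigma^{1/(2k)}\ge t(\ell)^{1/(10k)} .
\]
Since $t(\ell)\ge T_{10k}$, consecutive lengths in the block satisfy $t(\ell+1)=2^Dt(\ell)\ge g(t(\ell))$.
\end{proof}

It remains to realize $X\cup Y$ as a set of nonrandom strings. Define $U$ as follows.
\begin{itemize}
\item On input $00p$, run $U_0(p)$. Suppose that it outputs $z$ after $\tau$ steps. Let $\rho$ be the largest checkpoint with $\rho\le\tau$, or $1$ if there is none. Wait for at least $\rho^5$ and at most $O(\rho^5)$ steps, and output $z$.
\item On input $1p$, run the construction. If $p$ is ever assigned as the codeword of a string $z$, output $z$.
\item On all other inputs, do not halt.
\end{itemize}

\begin{clm}\label{machine}
$U$ is a time-efficient universal machine, with an exponent $c^*$ that does not depend on $L$, $g$ or $t_0$. The sets $N^t_U$ and $X\cup Y$ differ on only finitely many strings.
\end{clm}

\begin{proof}
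The domain of $U_0$ and the set of codewords are prefix-free, so $U$ is a prefix machine. If $U_0(p)$ takes $\tau$ steps, then $U(00p)$ takes $O(\tau^2+\rho^5)=O(\tau^5)$ steps. This part of $U$ is independent of the construction. Hence there is a constant $c_1$, depending only on $U_0$, such that $K_U^{\tau^{c_1}}(z)\le K^\tau_{U_0}(z)+2$ for all $z$ and all $\tau\ge2$. We can take $c^*=c_0c_1$.

Now let $z$ be long, and let $\sigma$ be the checkpoint of the block containing $|z|$. Suppose that $U_0(p)$ outputs $z$ after $\tau$ steps. If $\tau<\sigma$, then $\rho\le\sigma^{1/6}$, so $U(00p)$ takes $O(\sigma^2)<\sigma^4\le t(|z|)$ steps. If $\tau\ge\sigma$, then $\rho\ge\sigma$, so $U(00p)$ takes at least $\sigma^5\ge t(|z|)$ steps. Therefore some program of the form $00p$ witnesses $z\in N^t_U$ if and only if $K^\sigma_{U_0}(z)\le|z|-3$, that is, if and only if $z\in X$.

Programs of the form $1p$ output only strings of $Y$. If $z\in Y$, then it has such a program of length $|z|-1$. By Claim \ref{time}, this program takes $O(\sigma^3)<t(|z|)$ steps.
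\end{proof}

Changing finitely many strings of the oracle does not affect reducibility. So Claims \ref{diag}, \ref{time} and \ref{machine} prove Theorem \ref{upper}.

\subsection{The characterizations}

\begin{proof}[Proof of Theorem \ref{main}, and of Theorem \ref{growth} for prefix complexity]
For every $g$ we have $\OP\subseteq\TTRT\subseteq\TTRT[g]$ by Theorem \ref{lower1}. For fast $g$ we have $\PHlog\cap\Ppoly\subseteq\TTRT[g]$ by Theorem \ref{lower2}. Cases (a) and (b) of Theorem \ref{upper} give the reverse inclusions, even for Turing reductions. The identity function is slow, so $\TTRT=\OP$.

Finally, $\OP\subseteq\TTRT'$ by Theorem \ref{lower1}. If $L\in\TTRT'$, let $t_0$ be the time bound that the definition provides for $f(\tau)=\tau^{c^*}$. The machine in Theorem \ref{upper} is $f$-efficient, so case (a) shows that $L\in\OP$.
\end{proof}

\begin{cor}\label{cons}\leavevmode
\begin{enumerate}
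\item $\TTRT\subseteq\SP\subseteq\mathrm{ZPP}^{\NP}$. In particular, if $\TTRT\ne\BPP$, then $\Pt\ne\NP$.
\item If $\TTRT=\BPP$, then $\mathrm{E}^{\NP}\subseteq\mathrm{BPE}$.
\item For every $k$, some language in $\TTRT$ does not have circuits of size $O(n^k)$.
\end{enumerate}
\end{cor}

\begin{proof}
The inclusion $\OP\subseteq\SP$ holds by definition, and $\SP\subseteq\mathrm{ZPP}^{\NP}$ is due to Cai \cite{cai}. For (2), the unary version of a language in $\mathrm{E}^{\NP}$ belongs to $\Pt^{\NP}$, which is contained in $\SP$ \cite{rs}. A unary language in $\SP$ is in $\OP$, since only one input of each length matters. If this unary language is in $\BPP$, then the original language is in $\mathrm{BPE}$. Statement (3) was proved for $\OP$ by Gajulapalli, Li and Volkovich \cite{glv}.
\end{proof}

\section{Plain Kolmogorov complexity}\label{sec:plain}

Plain complexity $C^t_U$ is defined by allowing arbitrary machines in place of prefix machines, including in Definition \ref{def:eff}. We finish the proof of Theorem \ref{growth} by giving the changes needed in this setting.

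\medskip\noindent\textbf{The reductions.}
Section \ref{sec:lower} relies on $U$ being a prefix machine only through Proposition \ref{density}. For a plain universal machine $U$, that proposition follows from the standard fact that a constant fraction of the strings of each length are random. We recall the argument.

Let $\mu\ge1$ be the number of strings $z$ of length $\ell$ with $C_U(z)\ge\ell$, and let $k$ be the largest integer with $\mu\le2^{\ell-k}$. A self-delimiting code for $k$, followed by $\mu-1$ written in exactly $\ell-k$ bits, determines $\ell$ and $\mu$. From these we can enumerate all $2^\ell-\mu$ nonrandom strings of length $\ell$, and then output the first random one. Hence $\ell\le\ell-k+2\log(k+1)+O(1)$, and so $k=O(1)$. Imposing a time bound only enlarges the set of random strings.

\medskip\noindent\textbf{The upper bounds.}
In Section \ref{sec:upper}, let $U_0$ be a plain time-efficient universal machine. Redefine $w(S)$ as the supremum of the densities of $S$ over all lengths, and use the budget $\epsilon=1/4$ in every stage. Proposition \ref{games} still holds. Its proof needs only that legality is easy to check, that it is the same for both players, and that the empty move is always legal.

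There are fewer than $2^{\ell-2}$ programs of length at most $\ell-3$. So $w(X)\le1/4$, and no stage is aborted. Each length receives strings of $Y$ only once, either from a legal move of $F$ or from a set $Q$. Thus $Y$ has at most $2^{\ell-2}$ strings of length $\ell$, and we assign them distinct codewords of length $\ell-2$ in lexicographic order. This replaces Claim \ref{weight} and the use of Proposition \ref{kc}. The rest of the proof is unchanged, except that the domain of $U$ need not be prefix-free.

\section{Conclusion}

Both readings of the time-bounded class of \cite{abfl} have exact descriptions that do not mention Kolmogorov complexity. Quantifying over all large time bounds gives $\OP$, and quantifying over the fast-growing ones gives $\PHlog\cap\Ppoly$. In both cases, nonadaptive queries of logarithmic length are as powerful as arbitrary adaptive queries.

We have not decided unconditionally whether $\TTRT=\BPP$. By Theorem \ref{main} this is the question of whether $\OP=\BPP$, and by Corollary \ref{cons} either answer would resolve a major open problem.

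Our upper bounds depend on the freedom to choose the time bound after the language. It would be interesting to know which languages reduce to $R_{K^t_U}$ for every time-efficient $U$ when $t$ is one fixed function, such as $2^{2^{2n}}$. This function satisfies $t(n+1)=t(n)^4$, so the proof of Theorem \ref{lower2} shows that all of $\PHlog\cap\Ppoly$ does.

\end{document}
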